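\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\def\IR{\mathbb R}
\def\eps{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\euc}{\mathrm{euc}}

\title[Conformal metrics with large first eigenvalue]{A direct proof of Matthiesen's estimate for conformal metrics with large first eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Matthiesen's a priori estimate for conformal metrics of volume one whose scalar curvature is bounded in $L^p$, $p>n/2$, and whose first eigenvalue exceeds that of the round sphere by a fixed amount.
It needs no compactness or blow-up argument, no Moser iteration and no Harnack inequality.
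\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(M,g)$ is a closed connected Riemannian manifold, $n=\dim M\geq 3$, and $2^\star=2n/(n-2)$.
A smooth function $u>0$ defines the conformal metric $\tilde g=u^{4/(n-2)}g$, whose volume measure is
\[
d\mu=u^{2^\star}dV_g.
\]
With $\Delta=-\operatorname{div}_g\nabla$, the scalar curvatures $R$ of $g$ and $\tilde R$ of $\tilde g$ are linked by
\begin{equation}\label{Yamabe}
\Delta u=fu,\qquad f=\frac{n-2}{4(n-1)}\left(\tilde R\,u^{4/(n-2)}-R\right).
\end{equation}

Bounds for the volume and for $\tilde R$ do not suffice to control $u$, as one sees by pulling back the round metric by M\"obius transformations.
Estimates under further assumptions go back to \cite{BPY,CY,Gursky}, and the bubbles that can form in general are described in \cite{LZ}.
Matthiesen \cite{Matthiesen} showed that it is enough to add a lower bound on the first eigenvalue.

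Write $\sigma_k$ for the volume of the unit sphere $S^k$, which is $k+1$ times the volume of the unit ball of $\IR^{k+1}$.
Then
\[
\Lambda=n\sigma_n^{2/n}
\]
is the first eigenvalue of the round $n$-sphere of volume one.
The main theorem of \cite{Matthiesen}, which we reprove here, reads as follows.

\begin{thm}[Matthiesen]\label{main}
Fix $p\in(n/2,\infty)$, $A>0$ and $B>\Lambda$.
There are positive constants $C_1,C_2,C_3$, determined by these numbers and $(M,g)$, with the following property.
If $u>0$ is smooth and $\tilde g=u^{4/(n-2)}g$ satisfies
\begin{itemize}
\item[(i)] $\vol(M,\tilde g)=1$,
\item[(ii)] $\int_M|\tilde R|^p\,d\mu\leq A$,
\item[(iii)] $\lambda_1(M,\tilde g)\geq B$,
\end{itemize}
then $C_1\leq u\leq C_2$ and $\|u\|_{W^{2,p}(M,g)}\leq C_3$.
\end{thm}

The proof in \cite{Matthiesen} first excludes concentration of volume by contradiction.
It passes to a weak limit of measures, distinguishes whether or not the limit is a Dirac mass, and in the Dirac case replaces $g$ by a locally flat metric.
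It then gains integrability of $u$ by a step of Moser's iteration and finishes with Trudinger's Harnack inequality \cite{Trudinger}.
A second route to the upper bound is offered by Mcheik's recent work \cite{Mcheik} on the analogous problem for $Q$-curvature.
There one rescales at maximum points, extracts a limit on $\IR^n$, proves that no volume is lost and that the eigenvalue bound survives, and contradicts a Hersch inequality for the limit.
This still leaves the lower bound to be proved.

Our proof works with one metric at a time and consists of three direct estimates.
Adding the Rayleigh inequalities for two test functions gives an explicit bound for the volume of small balls.
The H\"older estimate for $\Delta$ shows that a ball of radius $(\max u)^{-2/(n-2)}$ carries a definite volume, so this radius cannot be small.
Finally, Green's formula for $\log u$ turns the upper bound into a lower bound.
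The only elliptic theory involved is that of the fixed smooth operator $\Delta$.

\begin{rem}
The two test functions are those of \cite{Matthiesen}, which follows Kokarev \cite{Kokarev} and Nadirashvili \cite{Nadirashvili}.
What we add is that the two inequalities can be summed, which removes the limit and the case distinction.
On surfaces, Petrides \cite[Claim 2]{Petrides} derived a logarithmic bound like our Proposition \ref{small_balls} from Kokarev's qualitative result, and an explicit inequality for the first test function alone appears in \cite{Mcheik}.
The scale used in Lemma \ref{mass} is the usual one of blow-up analysis.
Lemma \ref{lower} rests on the classical use of Green's function to exploit a one-sided bound on the Laplacian, familiar for instance from \cite{Yau}.
\end{rem}

Section \ref{proof_main} contains the whole proof.
Section \ref{appl} records two by-products.

\section{Proof of the theorem}\label{proof_main}

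We first draw a consequence of (i) and (iii), then two consequences of (i) and (ii), and combine them at the end.

Scaling $g$ changes $u$ only by a fixed factor, so we assume $\vol(M,g)=1$.
Balls, distances and the norms $\|\cdot\|_q$ are those of $g$.
The letter $C$ stands for varying positive constants depending only on $(M,g)$, $p$ and $A$.
We quote two textbook facts, valid for all smooth functions $\varphi$ on $M$.

The first is the $L^q$-estimate together with the Sobolev embedding \cite[Theorems 9.11 and 7.26]{GT}. For fixed $q$,
\begin{equation}\label{elliptic}
\begin{aligned}
\|\varphi\|_{W^{2,q}}&\leq C\left(\|\Delta\varphi\|_q+\|\varphi\|_q\right)&&\text{if }1<q<\infty,\\
\|\varphi\|_{C^{0,2-n/q}}&\leq C\|\varphi\|_{W^{2,q}}&&\text{if }n/2<q<n.
\end{aligned}
\end{equation}
The second is the existence of a symmetric Green function $G$, made nonnegative by adding a constant \cite[Theorem 4.13]{Aubin}. It satisfies $0\leq G(x,y)\leq Cd(x,y)^{2-n}$ and
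\begin{equation}\label{Green}
\varphi(x)-\int_M\varphi\,dV_g=\int_MG(x,\cdot)\,\Delta\varphi\,dV_g.
\end{equation}
As $p'=p/(p-1)<n/(n-2)$, we have $\|G(x,\cdot)\|_1\leq\|G(x,\cdot)\|_{p'}\leq C$ for all $x$.

\subsection{The volume of small balls}

We need Hersch's balancing lemma \cite{Hersch} and include its known variational proof, cf.\ \cite{DE,Laugesen}.
For vector valued maps we put $|\nabla F|^2=\sum_i|\nabla F^i|^2$.

\begin{lem}[Hersch lemma]\label{Hersch}
Let $\nu\neq0$ be a measure on $\IR^n$ with bounded, compactly supported density.
There is a smooth map $\Phi\colon\IR^n\to S^n\subset\IR^{n+1}$ with $\int\Phi\,d\nu=0$ and $\|\nabla\Phi\|_{L^n(\IR^n)}=\sqrt\Lambda$.
\end{lem}

\begin{proof}
For $a\in\IR^n$ and $t>0$, consider the inverse stereographic projection and its conformal factor,
\[
\Phi(y)=\frac{\left(2t(y-a),\,|y-a|^2-t^2\right)}{t^2+|y-a|^2},\qquad h(y)=\frac{2t}{t^2+|y-a|^2}.
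\]
Then $|\nabla\Phi|=\sqrt n\,h$ and $\int h^n\,dy=\sigma_n$, so $\|\nabla\Phi\|_{L^n(\IR^n)}=\sqrt\Lambda$.
Moreover $\Phi=t\,\nabla_{(a,t)}\log h$, so it suffices to find a critical point of $E(a,t)=\int\log h\,d\nu$.
Since $h\leq2(t^2+|y-a|^2)^{-1/2}$ and $\nu$ has compact support, $E\to-\infty$ as $|a|+t\to\infty$.
Since $h\leq2t|y-a|^{-2}$ and $\nu$ has bounded density, $E\to-\infty$ as $t\to0$, uniformly in $a$.
Hence $E$ attains its maximum.
\end{proof}

\begin{prop}\label{small_balls}
There are $\rho,K>0$, depending only on $(M,g)$ and $B$, such that \textup{(i)} and \textup{(iii)} imply
\[
\mu(B(x,r))\leq K\left(\log\frac\rho r\right)^{-2(n-1)/n}\qquad\text{for all }x\in M,\ 0<r<\rho.
\]
\end{prop}

\begin{proof}
Let $b=(\sqrt B+\sqrt\Lambda)/2$ and $\kappa=\sqrt B/b>1$.
Choose $\rho$, smaller than the injectivity radius, such that for every $x$ we have $\kappa^{-1}g_\euc\leq g\leq\kappa g_\euc$ in normal coordinates $y$ on $B(x,\rho)$.
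Let $F$ be a vector valued Lipschitz map which vanishes outside $B(x,\rho)$, and let $\bar F=\int_MF\,d\mu$.
We apply (iii) to each component, and then use H\"older's inequality with (i), and the conformal invariance of the $n$-energy:
\[
\sqrt B\,\|F-\bar F\|_{L^2(\mu)}
\leq\left(\int_M|dF|_{\tilde g}^2\,d\mu\right)^{1/2}
\leq\left(\int_M|dF|_{\tilde g}^n\,d\mu\right)^{1/n}
=\|dF\|_n.
\]
In coordinates $|dF|_g\leq\kappa^{1/2}|\nabla F|$ and $dV_g\leq\kappa^{n/2}dy$, so
\begin{equation}\label{Rayleigh}
b\,\|F-\bar F\|_{L^2(\mu)}\leq\|\nabla F\|_{L^n(\IR^n)}.
\end{equation}

Let $\psi=\log(\rho/|y|)/\log(\rho/r)$ for $r\leq|y|\leq\rho$, extended by $1$ inside and by $0$ outside this annulus.
Put
\[
\eps=\|\nabla\psi\|_{L^n(\IR^n)}=\sigma_{n-1}^{1/n}\left(\log\frac\rho r\right)^{-(n-1)/n},
\]
and let $\theta=\mu(B(x,r))^{1/2}\leq1$.
As $\psi=1$ on $B(x,r)$, the choice $F=\psi$ in \eqref{Rayleigh} gives
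\begin{equation}\label{first}
b\,(1-\bar\psi)\,\theta\leq\eps.
\end{equation}
Next take $F=\psi\Phi$, with $\Phi$ from Lemma \ref{Hersch} for $\nu=\psi\mu$.
Then $\bar F=0$, $|F|=\psi$ and $|\nabla F|\leq|\nabla\Phi|+|\nabla\psi|$, so
\begin{equation}\label{second}
b\,\bar\psi\leq b\,\|\psi\|_{L^2(\mu)}\leq\sqrt\Lambda+\eps.
\end{equation}
Multiply \eqref{second} by $\theta$ and add \eqref{first}. The mean $\bar\psi$ cancels, leaving
\[
(b-\sqrt\Lambda)\,\theta\leq2\eps.
\]
This is the assertion, with $K=4\sigma_{n-1}^{2/n}(b-\sqrt\Lambda)^{-2}$.
\end{proof}

\subsection{Pointwise bounds for the conformal factor}

Suppose that (i) and (ii) hold.
Let $x_0$ be a maximum point of $u$ and set
\[
m=u(x_0),\qquad L=m^{2/(n-2)}.
\]
Thus $u^{2^\star}\leq m^{2^\star}=L^n$, and $L\geq1$ by (i).
For $n/2<q\leq p$, H\"older's inequality gives
\[
\int_M\left|\tilde R\,u^{4/(n-2)}\right|^qdV_g=\int_M|\tilde R|^q\left(u^{2/(n-2)}\right)^{2q-n}d\mu\leq A^{q/p}L^{2q-n}.
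\]
The potential in \eqref{Yamabe} therefore satisfies
\begin{equation}\label{potential}
\|f\|_q\leq CL^{2-n/q}.
\end{equation}

\begin{lem}\label{mass}
We have $\mu(B(x_0,1/L))\geq\delta$, where $\delta>0$ depends only on $(M,g)$, $p$ and $A$.
\end{lem}

\begin{proof}
Take $q=\min\{p,2n/3\}$ and $\alpha=2-n/q$.
By \eqref{Yamabe}, \eqref{elliptic} and \eqref{potential},
\[
\|u\|_{C^{0,\alpha}}\leq Cm\left(\|f\|_q+1\right)\leq CmL^\alpha.
\]
Hence $u(x)\geq m-Cm\,(L\,d(x,x_0))^\alpha$, and so $u\geq m/2$ on $B(x_0,c/L)$ for some $c=c(M,g,p,A)\in(0,1]$.
Balls of radius $r\leq1$ have $g$-volume at least $r^n/C$. It follows that
\[
\mu(B(x_0,1/L))\geq(m/2)^{2^\star}(c/L)^n/C=2^{-2^\star}c^n/C.\qedhere
\]
\end{proof}

The next lemma takes the place of the Harnack inequality.

\begin{lem}\label{lower}
We have $\log u\geq-CL^n\|f\|_p$ on $M$.
\end{lem}

\begin{proof}
The function $w=\log u$ satisfies $\Delta w=f+|\nabla w|^2\geq f$.
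Since $s\log s\geq s-1$ for $s>0$, it also satisfies
\[
2^\star\int_Mw\,d\mu\geq\int_M(u^{2^\star}-1)\,dV_g=0.
\]
Put $H(y)=\int_MG(x,y)\,d\mu(x)$ and $H_0=\sup H$. Then $0\leq H\leq H_0\leq CL^n$, because $d\mu\leq L^ndV_g$.
From formula \eqref{Green} for $w$ we subtract its $\mu$-average in $x$. Using $\int_M\Delta w\,dV_g=0$ to insert the constant $H_0$, we get
\[
w(x)-\int_Mw\,d\mu=\int_M\bigl(G(x,\cdot)+H_0-H\bigr)\,\Delta w\,dV_g.
\]
The kernel in brackets is nonnegative, and its $L^{p'}$-norm is at most $CL^n$. Therefore
\[
w(x)\geq\int_M\bigl(G(x,\cdot)+H_0-H\bigr)f\,dV_g\geq-CL^n\|f\|_p.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $L>1/\rho$, then Lemma \ref{mass} and Proposition \ref{small_balls} give $\delta\leq K(\log(\rho L))^{-2(n-1)/n}$.
So we always have
\begin{equation}\label{explicit}
L\leq\rho^{-1}\exp\left((K/\delta)^{n/(2n-2)}\right),
\end{equation}
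which is the upper bound $u\leq C_2$.
Now \eqref{potential} with $q=p$ bounds $\|f\|_p$, and Lemma \ref{lower} gives $u\geq C_1>0$.
Finally, \eqref{Yamabe} and \eqref{elliptic} yield $\|u\|_{W^{2,p}}\leq CC_2(\|f\|_p+1)\leq C_3$.
\end{proof}

\section{Applications}\label{appl}

Two refinements of Theorem \ref{main} can be read off from the proof.

\subsection{Dependence on the eigenvalue bound}

Since no compactness argument was used, we can say how the upper bound behaves as $B$ approaches $\Lambda$.

\begin{cor}
If $B=\Lambda+\tau$ with $0<\tau\leq1$, then Theorem \ref{main} holds with $C_2=\exp(C\tau^{-n/(n-1)})$, where $C$ depends only on $(M,g)$, $p$ and $A$.
\end{cor}

\begin{proof}
In the proof of Proposition \ref{small_balls}, both $b-\sqrt\Lambda$ and $\kappa-1$ are at least $\tau/C$.
Thus $K\leq C\tau^{-2}$, and we may take $\rho=\sqrt\tau/C$, because $g=g_\euc+O(|y|^2)$ in normal coordinates.
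As $\delta$ does not depend on $B$, the claim follows from \eqref{explicit}.
\end{proof}

\subsection{Non-smooth conformal factors}

The applications in \cite[Section 3]{Matthiesen}, to maximizers of $\lambda_1$ and to isospectral metrics, concern conformal factors in $W^{2,p}\subset C^0$.
For these, $\tilde R$ is defined by \eqref{Yamabe} and $\lambda_1$ by the Rayleigh quotient.

\begin{cor}
Theorem \ref{main} holds for every strictly positive $u\in W^{2,p}(M,g)$.
\end{cor}

\begin{proof}
Proposition \ref{small_balls} uses only that $u$ is positive and continuous.
By density, \eqref{elliptic} for $q\leq p$ and \eqref{Green} extend to $\varphi\in W^{2,p}$.
Since $\nabla u\in W^{1,p}\subset L^{2p}$, the function $w=\log u$ lies in $W^{2,p}$ and satisfies $\Delta w=f+|\nabla w|^2$ almost everywhere.
The proof in Section \ref{proof_main} thus applies unchanged.
\end{proof}

\end{document}
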